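\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\ox}{\otimes}
\newcommand{\dual}{^{\vee}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thr]{Remark}
\newtheorem{prg}[thr]{-}

\title{Cycle classes and Galois coverings}
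\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a complete discrete valuation ring of mixed characteristic. Chiarellotto, Ciccioni and Mazzari proved that the de Rham and rigid classes of a relative cycle on a flat $R$-scheme correspond under cospecialization. We give an elementary proof of their theorem, which deduces it from the case of projective space by passing to a Galois covering. It needs neither the Reduced Fibre Theorem nor the comparison of the two trace maps for general smooth $R$-schemes.
\end{abstract}

\section*{Introduction}
Let $\scrV$ be the spectrum of a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p>0$. Let $\scrX$ be a flat algebraic $\scrV$-scheme. A relative cycle $w$ on $\scrX$, of relative dimension $r$, gives a linear form $[w_K]_\dR$ on $H^{2r}_{\dR,c}(\scrX_K)$ and a linear form $[w_k]_\rig$ on $H^{2r}_{\rig,c}(\scrX_k/K)$. The second space maps to the first by the cospecialization map $cosp$ of \cite[\S6]{BCF}. The main theorem of Chiarellotto, Ciccioni and Mazzari \cite[Theorem~1.6]{CCM}, on which they base their construction of the syntomic regulator, is the equality
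\[
	[w_K]_\dR\circ cosp=[w_k]_\rig\ .
\]
We prove it again in the same generality (see Theorem~\ref{thr:key}).

The case of $\scrX$ smooth and proper is due to Messing \cite[Theorem~B3.1]{GM}. The proof in \cite{CCM} has two substantial inputs. One is the comparison of the rigid and de Rham traces for an arbitrary smooth $\scrV$-scheme, taken from the proof of \cite[Theorem~6.9]{BCF}. The other is the Reduced Fibre Theorem of Bosch, L\"utkebohmert and Raynaud \cite{BLR}, which removes the multiplicities of the special fiber after a possibly ramified extension of $K$. Later D\'eglise and Mazzari \cite{DM} obtained syntomic cycle classes by another method, based on motivic ring spectra.

Our argument dispenses with both inputs. For $\scrW$ integral and flat, let $\delta(\scrW)$ be the difference between the two sides of the equality for $w=\scrX=\scrW$. It vanishes for $\PP^r_\scrV$, by the normalization of the traces. If $\scrY$ is a normal Galois covering of $\PP^r_\scrV$, however ramified, the Galois group fixes $\delta(\scrY)$ and is transitive on the geometric components of $\scrY_k$. So $\delta(\scrY)$ has the same coefficient along each component, and pushing forward to $\PP^r_k$ shows that this coefficient is zero (see Lemma~\ref{lmm:galois}). Every projective $\scrW$ is the image of such a $\scrY$ under a finite map, and the theorem follows.

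Normalizing in a Galois closure is a classical device for constructing transfers; see for instance Suslin and Voevodsky \cite[\S5]{SV}. The length computation in Lemma~\ref{lmm:finite} is the usual one showing that specialization of cycles commutes with push-forward \cite[\S20.3, Appendix~A]{Ful}. As in \cite{CCM}, we rely on the basic properties of the two cohomology theories and on the functoriality of $cosp$. These are recalled in \S\ref{sec:fund}, and the proof is in \S\ref{sec:cyc}.

\paragraph*{Notation}
We write $\scrV=\Spec(R)$, with $K$ and $k$ as above, and fix a uniformizer $\pi$ of $R$. \emph{Algebraic} means separated and of finite type. Script letters denote algebraic $\scrV$-schemes, and the subscripts $K$ and $k$ denote their fibers. Irreducible components carry the reduced structure. The degree of a finite surjection of integral schemes is the degree of the extension of function fields. The symbol $\vee$ denotes the dual of a vector space or the transpose of a linear map.

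\section{Fundamental classes and cospecialization}\label{sec:fund}
\begin{prg}[De Rham and rigid homology]\label{prg:hom}
For an algebraic scheme $X$ over $K$ (resp.\ over $k$) put
\[
	H_n(X):=H^n_{\dR,c}(X)\dual\qquad(\text{resp. } H_n(X):=H^n_{\rig,c}(X/K)\dual)\ .
\]
These $K$-vector spaces depend only on $X_{\rm red}$. They are covariant for proper maps and contravariant for open immersions. An integral scheme $Z$ of dimension $r$ has a fundamental class $[Z]\in H_{2r}(Z)$, namely its trace map. For $X$ of pure dimension $r$ we set
\[
	[X]:=\sum_Z m_Z[Z]\in H_{2r}(X)\ ,\qquad m_Z:=\length\OO_{X,Z}\ ,
\]
where $Z$ runs over the irreducible components of $X$.

We use the following standard facts, each of which concerns one theory at a time. General references are \cite[Ch.~II]{Har} and \cite{BCF} for de Rham cohomology, and \cite{Ber86,Ber97} and \cite[\S\S2, 6]{Pet} for rigid cohomology. Let $X$ be of pure dimension $r$.
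\begin{enumerate}[(a)]
	\item For $U\subset X$ open, $[X]|_U=[U]$. If $U$ is dense, then $H_{2r}(X)\to H_{2r}(U)$ is bijective, since the cohomology with compact support of $X\setminus U$ vanishes in degrees $>2r-2$.
	\item If $g:Z'\to Z$ is a finite surjection of integral schemes, then $g_*[Z']=\deg(g)[Z]$ (see \cite[Ch.~II, \S7]{Har}, and \cite[Prop.~6.4]{Pet} with its proof).
	\item If $X$ is a $k$-scheme whose components $Z_i$ are geometrically irreducible, then the classes $[Z_i]$ form a basis of $H_{2r}(X)$. By (a), this amounts to the bijectivity of the trace of a smooth geometrically connected $k$-scheme \cite{Ber97}.
	\item Let $k'/k$ be a finite extension and $K'/K$ the corresponding unramified extension. For a $k$-scheme $X$ there is an isomorphism $H_{2r}(X)\ox_KK'\cong H_{2r}(X_{k'})$ commuting with proper push-forward, where the right hand side has coefficients in $K'$ (see for instance \cite[\S9.3]{Ked}).
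\end{enumerate}
\end{prg}

\begin{prg}[Cospecialization]\label{prg:cosp}
We describe the map $cosp:H^n_{\rig,c}(\scrX_k/K)\to H^n_{\dR,c}(\scrX_K)$ of \cite[\S6]{BCF}, so as to make its functoriality visible. Choose a compactification $\overline\scrX$ of $\scrX$ over $\scrV$, with boundary $\scrD$, and a closed immersion of $\overline\scrX$ into a smooth $\scrV$-scheme $\scrP$. (If there is none, one uses a system of local embeddings, as usual in both theories.)

Let $\scrT$ be $\overline\scrX$ or $\scrD$. The rigid cohomology of $\scrT_k$ is the de Rham cohomology of the tube $]\scrT_k[\ \subset\scrP_K^\an$. The de Rham cohomology of $\scrT_K$ is that of the formal completion of $\scrP_K$ along $\scrT_K$. Since $\scrT$ is proper, the tube contains $\scrT_K^\an$, and by GAGA the cohomology of the completion can be computed analytically. Restricting differential forms from the tube to the completion therefore gives the horizontal arrows of a commutative square
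\[
\xymatrix{
R\Gamma_\rig(\overline\scrX_k/K)\ar[r]\ar[d]& R\Gamma_\dR(\overline\scrX_K)\ar[d]\\
R\Gamma_\rig(\scrD_k/K)\ar[r]& R\Gamma_\dR(\scrD_K)\ .}
\]
The mapping fibers of the vertical arrows compute cohomology with compact support, and $cosp$ is the induced map.

Pull-back along a proper map $\scrX'\to\scrX$ is computed by extending the map to compactifications, embedding $\overline\scrX{}'$ in $\scrP'\times\scrP$ and pulling back forms from $\scrP$. Extension by zero from an open sub-scheme is computed by enlarging $\scrD$. Both operations commute with the above restriction of forms. Hence
\[
	cosp\dual:H_n(\scrX_K)\to H_n(\scrX_k)
\]
commutes with proper push-forward and with restriction to open sub-schemes. We need the push-forward only for finite maps.
\end{prg}

\begin{prg}[Projective space]\label{prg:proj}
For $\scrX=\PP^r_\scrV$ take $\scrP=\overline\scrX=\scrX$. The tube is the whole of $(\PP^r_K)^\an$, and $cosp$ is the inverse of the GAGA isomorphism. In degree $2r$ both groups are thus identified with $H^r(\PP^r_K,\Omega^r)$, and both traces are, by construction, the trace of Serre duality on this line. Therefore
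\begin{equation}\label{eq:proj}
	cosp\dual[\PP^r_K]=[\PP^r_k]\ .
\end{equation}
This common normalization is the only relation between the two traces that we use.
\end{prg}

\section{Cycle classes}\label{sec:cyc}
Fix $r\ge0$. By a \emph{model} we mean an integral, flat, algebraic $\scrV$-scheme $\scrW$ with $\dim\scrW_K=r$. Its special fiber is empty or of pure dimension $r$ \cite[14.3.10]{EGA}. We set
\[
	\delta(\scrW):=cosp\dual[\scrW_K]-[\scrW_k]\ \in H_{2r}(\scrW_k)\ .
\]
By \eqref{eq:proj} we have $\delta(\PP^r_\scrV)=0$. By \ref{prg:hom}(a) and \ref{prg:cosp}, for every non-empty open $\scrU\subset\scrW$ we have
\begin{equation}\label{eq:open}
	\delta(\scrW)|_{\scrU_k}=\delta(\scrU)\ .
\end{equation}

\begin{lmm}[Finite coverings]\label{lmm:finite}
Let $g:\scrW'\to\scrW$ be a finite surjective $\scrV$-morphism of models, of degree $n$. Then $g_*\delta(\scrW')=n\,\delta(\scrW)$.
\end{lmm}
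\begin{proof}
We have $g_*[\scrW'_K]=n[\scrW_K]$ by \ref{prg:hom}(b), and $g_*$ commutes with $cosp\dual$. It remains to see that $g_*[\scrW'_k]=n[\scrW_k]$.

For dimension reasons, each component $Z'$ of $\scrW'_k$ maps onto a component of $\scrW_k$. Fix a component $Z$ of $\scrW_k$, with generic point $\xi$. Then $A=\OO_{\scrW,\xi}$ is a local domain of dimension one, and $B=(g_*\OO_{\scrW'})_\xi$ is a finite torsion-free $A$-module of rank $n$. Choose an injection $A^n\to B$. Its cokernel $C$ has finite length, so the kernel and cokernel of $\pi:C\to C$ have equal length. The snake lemma then gives the middle equality in
\[
	\sum_{Z'\to Z}m_{Z'}\deg(Z'/Z)=\length_A(B/\pi B)=n\length_A(A/\pi A)=n\,m_Z\ .
\]
We conclude by \ref{prg:hom}(b).
\end{proof}

\begin{lmm}[Galois coverings]\label{lmm:galois}
Let $L$ be a finite Galois extension, with group $G$, of the function field $K(t_1,\dots,t_r)$ of $\PP^r_\scrV$. Let $h:\scrY\to\PP^r_\scrV$ be the normalization of $\PP^r_\scrV$ in $L$. Then $h$ is finite, $\scrY$ is a model, and $\delta(\scrY)=0$.
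\end{lmm}
\begin{proof}
The map $h$ is finite because $\PP^r_\scrV$ is normal and noetherian and the extension is separable. It is surjective, so $\scrY$ is a model. The group $G$ acts on $\scrY$ by $\scrV$-automorphisms. Applying Lemma~\ref{lmm:finite} to these and to $h$, we get
\begin{equation}\label{eq:inv}
	\sigma_*\delta(\scrY)=\delta(\scrY)\quad(\sigma\in G)\ ,\qquad h_*\delta(\scrY)=|G|\,\delta(\PP^r_\scrV)=0\ .
\end{equation}

Choose a finite extension $k'/k$ such that the components $Z_1,\dots,Z_s$ of $\scrY_{k'}$ are geometrically irreducible. Let $R'/R$ be the corresponding unramified extension, with fraction field $K'$. We claim that $G$ permutes the $Z_i$ transitively. Let $B$ be the integral closure of $R[t]=R[t_1,\dots,t_r]$ in $L$. Then $B^G=R[t]$, and so $(B\ox_RR')^G=R'[t]$, as $R'$ is free over $R$. Each $Z_i$ has dimension $r$ and is finite over $\PP^r_{k'}$, so its generic point is a prime of $B\ox_RR'$ lying over $\pi R'[t]$. The claim follows, because a finite group acting on a ring is transitive on the primes over a given prime of the ring of invariants \cite[Ch.~V, \S2, no.~2, Th.~2]{Bou}.

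By \ref{prg:hom}(c),(d) the classes $[Z_i]$ form a basis of $H_{2r}(\scrY_k)\ox_KK'$, and we have just seen that $G$ permutes this basis transitively. Since $\delta(\scrY)$ is invariant, $\delta(\scrY)\ox1=a\sum_i[Z_i]$ for some $a\in K'$. Now \eqref{eq:inv} and \ref{prg:hom}(b) give
\[
	0=h_*(\delta(\scrY)\ox1)=a\Big(\sum_i\deg(Z_i/\PP^r_{k'})\Big)[\PP^r_{k'}]\ .
\]
The sum of the degrees is a positive integer, $K'$ has characteristic zero, and $[\PP^r_{k'}]\ne0$. Hence $a=0$.
\end{proof}

Now let $\scrX$ be a flat algebraic $\scrV$-scheme, equidimensional of relative dimension $d$, and let $q=d-r$. As in \cite{CCM}, a relative cycle $w\in z^q(\scrX/\scrV,0)$ is a finite sum $\sum_in_i\scrW_i$, where $n_i\in\mathbb Z$ and the $\scrW_i$ are integral closed sub-schemes of codimension $q$, flat over $\scrV$. Each $\scrW_i$ is thus a model. Let $\iota_i$ be its inclusion in the support $|w|=\bigcup_i\scrW_i$. The two classes of $w$ are
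\[
	[w_K]_\dR=\sum_in_i\,\iota_{i*}[(\scrW_i)_K]\in H_{2r}(|w|_K)\ ,\qquad
	[w_k]_\rig=\sum_in_i\,\iota_{i*}[(\scrW_i)_k]\in H_{2r}(|w|_k)\ ,
\]
where the components of $(\scrW_i)_k$ are counted with their multiplicities, as in \ref{prg:hom}.

\begin{thr}[Compatibility with cospecialization, {\cite[Theorem~1.6]{CCM}}]\label{thr:key}
For every $w\in z^q(\scrX/\scrV,0)$ we have
\[
	[w_K]_\dR\circ cosp=[w_k]_\rig
\]
as linear forms on $H^{2r}_{\rig,c}(|w|_k/K)$, and hence also on $H^{2r}_{\rig,c}(\scrX_k/K)$.
\end{thr}
\begin{proof}
By \ref{prg:cosp} the difference of the two sides is $\sum_in_i\,\iota_{i*}\delta(\scrW_i)$, and the equality on $\scrX$ is the push-forward of the one on $|w|$. So we must show that $\delta(\scrW)=0$ for every model $\scrW$.

Suppose first that $\scrW$ is closed in $\PP^N_\scrV$. As $\dim\scrW_k=r$, homogeneous prime avoidance provides $r+1$ forms of positive degree over $k$ with no common zero on $\scrW_k$. Replace them by powers having the same degree, and lift these to forms $F_0,\dots,F_r$ over $R$. The common zero locus of the $F_j$ in $\scrW$ is proper over $\scrV$ with empty special fiber, so it is empty. The morphism
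\[
	f=(F_0:\dots:F_r):\scrW\to\PP^r_\scrV
\]
is proper and affine, hence finite, and it is surjective for dimension reasons. Let $L$ be a Galois closure of the function field of $\scrW$ over that of $\PP^r_\scrV$, and let $h:\scrY\to\PP^r_\scrV$ be as in Lemma~\ref{lmm:galois}. The local sections of $f_*\OO_\scrW$ lie in $L$ and are integral over $\OO_{\PP^r_\scrV}$. Thus $h$ factors through a finite surjection $g:\scrY\to\scrW$. By the two lemmas
\[
	\deg(g)\,\delta(\scrW)=g_*\delta(\scrY)=0\ ,
\]
and so $\delta(\scrW)=0$.

An affine model is open in its projective closure, so by \eqref{eq:open} the result holds for affine models too. Finally let $\scrW$ be arbitrary. For each component of $\scrW_k$, choose an affine open of $\scrW$ which meets that component and no other. The special fibers of these opens are disjoint, and their union is dense in $\scrW_k$. By \eqref{eq:open} the class $\delta(\scrW)$ restricts to zero on each of them, so it vanishes by \ref{prg:hom}(a).
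\end{proof}

Suppose now that $\scrX$ is smooth over $\scrV$. Poincar\'e duality identifies $H^{2q}_\dR(\scrX_K)$ with $H_{2r}(\scrX_K)$ and $H^{2q}_\rig(\scrX_k/K)$ with $H_{2r}(\scrX_k)$. Under these identifications the fundamental classes give the cycle class maps $\eta_\dR$ and $\eta_\rig$, and $cosp\dual$ gives the specialization map $sp$. The maps $\eta_\dR$ and $\eta_\rig$ respect rational equivalence (\cite[Ch.~II, Prop.~7.8.1]{Har}, \cite[Cor.~7.6]{Pet}). Let $sp_{CH}$ be the specialization of Chow groups \cite[\S20.3]{Ful}.

\begin{crl}[{\cite[Cor.~1.7]{CCM}}]
For $\scrX$ smooth over $\scrV$ there is a commutative square
\[
\xymatrix{
CH^q(\scrX_K)\ox\Q\ar[d]_{sp_{CH}}\ar[r]^-{\eta_\dR}& H^{2q}_\dR(\scrX_K)\ar[d]^{sp}\\
CH^q(\scrX_k)\ox\Q\ar[r]_-{\eta_\rig}& H^{2q}_\rig(\scrX_k/K)\ .}
\]
\end{crl}
\begin{proof}
Let $W\subset\scrX_K$ be an integral closed sub-scheme of codimension $q$. Its closure $\scrW$ in $\scrX$ is a model, and $sp_{CH}$ sends the class of $W$ to the class of the cycle of $\scrW_k$. Apply Theorem~\ref{thr:key} to $w=\scrW$.
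\end{proof}

\begin{rmk}
The extension $k'/k$ in Lemma~\ref{lmm:galois} serves only to write down a basis of the rigid homology. In particular we never use the compatibility of $cosp$ with extension of the base ring, which the proof in \cite{CCM} requires.
\end{rmk}

\end{document}
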